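\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\C{\mathcal{C}}
\def\tb{\textit{tb}}
\def\slk{\textit{sl}}
\def\HFKa{\widehat{\textit{HFK}}}
\def\HFKm{\textit{HFK}^-}
\def\SFH{\textit{SFH}}
\def\EH{\textit{EH}}
\def\that{\widehat\theta}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}

\begin{document}

\title[Transverse Knots and Higher Differentials]{Transverse Knots Distinguished by the Higher Differentials in Knot Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every differential in the knot Floer spectral sequence, applied to the
transverse invariant, gives an effective invariant of transverse knots. A single hyperbolic
knot type can have representatives, all with the same self-linking number, whose invariants
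support differentials of every length up to a given bound. We also use the minus version of
the invariant to distinguish arbitrarily many transverse knots for which the hat version vanishes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the algebraic refinements of the knot Floer homology invariant of
transverse knots in the standard contact three-sphere. We show that each page of the knot
Floer spectral sequence distinguishes transverse knots which the earlier differentials do not.
We begin by recalling the invariants and what is known about them.

A transverse knot $T$ has one classical invariant besides its knot type, the self-linking
number $\slk(T)$. An invariant is \emph{effective} if it distinguishes two transverse knots
with the same knot type and self-linking number. Ozsv\'ath, Szab\'o, and Thurston~\cite{OST}
associate to $T$ a class $\theta(T)$ in the $\F[U]$-module $\HFKm$ of the mirror of $T$, where
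$\F=\Z/2\Z$. Setting $U=0$ gives a class $\that(T)\in\HFKa$. The latter group is the first
page of a spectral sequence $(E_k,\delta_k)$, in which $\delta_k$ lowers the Alexander grading
by $k$. If $\delta_1,\dots,\delta_{k-1}$ vanish on $\that(T)$, then $\that(T)$ survives to a
class in $E_k$, and we can apply $\delta_k$ to it. Following~\cite{JPSWW}, let $n^+(T)$ be the
first $k$ for which the result is nonzero, with $n^+(T)=\infty$ if there is no such $k$.

Ng, Ozsv\'ath, and Thurston~\cite{NOT} proved by computer calculation that $\that$ and
$\delta_1\circ\that$ are effective, the second by means of the pretzel knots $P(-4,-3,3)$ and
$P(-6,-3,3)$. They suggested that the higher $\delta_k$, and the class $\theta$ itself, should
detect more. Since then $\that$ has been used to produce many infinite families of transversely
nonsimple knot types, including connected sums~\cite{Vertesi}, prime knots~\cite{KN,Baldwin},
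twist knots~\cite{OSt}, and cables~\cite{Chakraborty}. The higher differentials have been
shown to obstruct Lagrangian cobordisms, by Golla and Juh\'asz~\cite{GJ} and by Jubeir, Petkova,
Schwartz, Winkeler, and Wong~\cite{JPSWW}. However, we know of no earlier example of a
transverse knot in the standard sphere shown to have $1<n^+<\infty$. We prove the following.

\begin{theorem}\label{thm:main}
The invariant $\delta_p\circ\that$ is effective for every $p\geq1$. More precisely, for all
sufficiently large $n$, the $(p,-1)$ cable of the pretzel knot $P(-2n,-3,3)$ has transverse
representatives $T$ and $T'$, both with $\slk=-1$, for which $\that(T)$ and $\that(T')$ survive
to nonzero classes in $E_p$, but $\delta_p\that(T)\neq0$ while $\delta_p\that(T')=0$.
\end{theorem}

\noindent
Here $p$ is the number of strands of the cable. For $p=1$ the theorem says that $P(-2n,-3,3)$
is transversely nonsimple for all large $n$; this was guessed in~\cite{NOT} for all $n\geq 2$.
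In one sense the examples are as simple as possible. They are ribbon knots of fusion number
$p$~\cite{HKP}, and $\delta_p$ vanishes identically for ribbon knots of smaller fusion
number~\cite{JMZ}.

The lengths can be realized simultaneously, and in knot types which are not satellites.

\begin{theorem}\label{thm:hyperbolic}
For every $\ell\geq1$ there are infinitely many hyperbolic knot types, each having transverse
representatives $T_1,\dots,T_\ell,T_\infty$ with $\slk=-1$ and $\that\neq0$, such that
$n^+(T_k)=k$ for $k=1,\dots,\ell,\infty$. The class $\that(T_\infty)$ is nonzero in $E_\infty$.
\end{theorem}

When $\that$ vanishes the spectral sequence gives no information, but $\theta$ still does.

\begin{theorem}\label{thm:minus}
The knot types in Theorem~\ref{thm:hyperbolic} can be chosen to have, in addition, transverse
representatives $S_0,\dots,S_\ell$ with $\slk=-4\ell-1$, such that $\theta(S_h)$ is divisible
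by $U^h$ but not by $U^{h+1}$. In particular, $\theta$ distinguishes $S_1,\dots,S_\ell$,
although $\that$ vanishes on all of them.
\end{theorem}

Thus $n^+$ takes every conceivable value, and so does the divisibility of $\theta$ by $U$.
There is one other way in which a class can behave in a spectral sequence: it can be nonzero
at first and become a boundary later. We do not determine whether this happens to $\that$; see
Section~\ref{sec:questions}.

The proofs use no computer calculation. We find a transverse pretzel knot with
$\delta_1\that\neq0$ which has a very thick neighborhood, replace this neighborhood by a
different tight solid torus, and take a Legendrian divide on its boundary. A three-term
relation in sutured Floer homology shows that the invariant of the resulting cable supports
some differential, and a cabling formula then determines the length. Several ingredients have
precedents. The use of different solid tori with the same complement to make exotic cables is
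due to Etnyre and Honda~\cite{EH}, see also~\cite{ELT}. Unexpectedly large Legendrian $(p,-1)$
cables of slice knots were found by Yasui~\cite{Yasui} and related to thick tori by
McCullough~\cite{McCullough}. Drawing a slice knot as an unknot in a Stein handle diagram is a
device of~\cite{Yasui,CET}, and long differentials in cables of ribbon knots were exploited by
Hom, Kang, and Park~\cite{HKP}.

In Section~\ref{sec:prelim}, we state the results from the literature that we use.
Section~\ref{sec:twists} contains three general lemmas. In Section~\ref{sec:examples}, we
construct the examples and prove the theorems. Section~\ref{sec:questions} gives an application
to Lagrangian cobordisms and the question left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Knot Floer homology}

For a null-homologous oriented knot $K\subset Y$, let $\C(K)$ be the knot Floer complex of
$(-Y,K)$ over $\F[U,V]$~\cite{OSzKnot}. For $Y=S^3$ this is the complex of the mirror of $K$.
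We leave the mirror out of the notation and write
\[
\HFKm(K)=H_*(\C(K)/V),\qquad \HFKa(K)=H_*(\C(K)/(U,V)).
\]
Multiplication by $U$ lowers the Alexander grading by one, and multiplication by $V$ raises it
by one. The spectral sequence $(E_k,\delta_k)$ arises from filtering $\C(K)/U$ by powers of $V$.
In particular, $\delta_1$ vanishes on the image of $H_*(\C(K)/U)\to\HFKa(K)$. Reversing the
orientation of $K$ interchanges the roles of $U$ and $V$.

For knots in $S^3$, the complex modulo $UV$ is encoded by an immersed multicurve in the
complement of a column of pegs at half-integer heights~\cite{HRW}. The generators are the
intersections with the vertical line through the pegs, and the Alexander grading is the height.
An arc passing to the right of $k$ consecutive pegs is an arrow labeled $U^k$ from its lower
end to its upper end. An arc passing to the left of them is an arrow labeled $V^k$ from its
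upper end to its lower end. By a theorem of Hanselman and Watson~\cite{HW}, the multicurve of
the $(p,q)$ cable is obtained as follows. Draw $p$ copies of the multicurve side by side, each
scaled vertically by $p$ and each $q$ units lower than the copy on its left. Join the loose
ends of consecutive copies, and slide the pegs horizontally onto one vertical line, dragging
the curves along.

\subsection{The transverse invariant}

We use the following properties of $\theta$.

\begin{enumerate}
\item[(T1)] For $T$ in the standard sphere, $\theta(T)$ has Maslov grading $\slk(T)+1$ and
Alexander grading $(\slk(T)+1)/2$, and it is not $U$-torsion. Transverse stabilization lowers
$\slk$ by two and multiplies $\theta$ by $U$~\cite{OST}.

\item[(T2)] The class $\theta$ agrees with the invariant of Lisca, Ozsv\'ath, Stipsicz, and
Szab\'o~\cite{LOSS}, which is defined in any closed contact three-manifold~\cite{BVV}. We write
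$\theta$ for both.

\item[(T3)] Under the K\"unneth isomorphism,
$\theta(T_1\#T_2)=\theta(T_1)\otimes\theta(T_2)$~\cite{Vertesi,LOSS}.

\item[(T4)] Suppose that $(Y',T')$ is obtained from $(Y,T)$ by Legendrian surgery on a knot
disjoint from $T$, and that $T$ and $T'$ are null-homologous. Among the maps $\C(T')\to\C(T)$
induced by the $\mathrm{Spin}^c$ structures on the surgery cobordism, one takes $\theta(T')$ to
$\theta(T)$ and the others take it to zero~\cite[Theorem~1.1]{OSt}.

\item[(T5)] The invariants $\that$ and $n^+$ extend to transverse links in the standard sphere.
If there is a decomposable Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$, then their
positive transverse pushoffs satisfy $n^+(\Lambda_+)\leq n^+(\Lambda_-)$~\cite{JPSWW}.
\end{enumerate}

The maps in (T2)--(T4) are assembled from Heegaard moves and counts of holomorphic triangles.
They therefore respect the Alexander filtration and commute with the $\delta_k$;
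compare~\cite{GJ}. In (T5) it does not matter whether one uses the hat or the tilde version of
the spectral sequence, by~\cite[Proposition~1]{NOT}.

We apply (T5) when a transverse link $T_+$ is obtained from $T_-$ by inserting a positive
crossing between two parallel strands in a Darboux ball. The two links then have Legendrian
approximations whose fronts differ by a crossing between two equally directed strands. These
are related by a pinch move and Legendrian isotopies, so $n^+(T_+)\leq n^+(T_-)$.

\subsection{Sutured Floer homology}

For convex surfaces, basic slices, and tight structures on solid tori we refer to~\cite{Honda}.
All our convex tori have two dividing curves. On the boundary of a knot exterior, the curve
$q\mu+p\lambda$ has slope $q/p$. A \emph{standard neighborhood} of a transverse knot is a
rotationally symmetric one, with its boundary perturbed to be convex.

A compact contact manifold $M$ with convex boundary and dividing set $\gamma$ has a class
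$\EH(M)\in\SFH(-M,-\gamma)$~\cite{HKM}. It vanishes if $M$ is overtwisted, and it is nonzero if
$M$ embeds in the standard sphere. We need four further facts.

\begin{enumerate}
\item[(S1)] If $M$ lies in the interior of $M'$ and every component of $M'\setminus M$ meets
$\partial M'$, then there is a linear map taking $\EH(M)$ to $\EH(M')$. It depends only on the
contact structure on $M'\setminus M$~\cite{HKMtqft}.

\item[(S2)] If $M'$ is obtained by cutting $M$ along a convex surface with $\partial$-parallel
dividing set, each of whose boundary components crosses the sutures, then there is an injection
of sutured Floer groups taking $\EH(M')$ to $\EH(M)$~\cite[Theorem~6.2]{HKM}. For a disjoint
union, $\EH$ is the tensor product of the classes of the components.

\item[(S3)] A dividing set on a surface $\Sigma$ determines an $S^1$-invariant contact structure
on $\Sigma\times S^1$. For a disk with six marked points, the three dividing sets consisting of
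three parallel chords give three classes whose sum is zero~\cite[Section~7]{HKMtqft}.

\item[(S4)] Let $L$ be an oriented Legendrian knot with positive transverse pushoff $T$, and let
$G_s$ be the sutured Floer group of its exterior with sutures of slope $s$, so that
$G_\infty=\HFKa(T)$. There are two basic slices from an integer slope $k$ to the meridian. The
one having the sign of a negative stabilization gives a map $G_{\tb(L)}\to G_\infty$ which takes
the class of the complement of $L$ to $\that(T)$~\cite{SV}. For any $k$, the map
$G_k\to G_\infty$ given by the slice of this sign factors through the natural map
$\HFKm(T)\to\HFKa(T)$~\cite[Theorem~1.3]{EVZ}. Finally, consider basic slices from slope $k$ to
$\infty$ and from $\infty$ to $k+1$ whose signs disagree, so that their union is overtwisted.
The resulting sequence $G_k\to G_\infty\to G_{k+1}$ is exact; this is part of Honda's bypass
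exact triangle, see~\cite{EVZ}.
\end{enumerate}

\section{Half twists and thick neighborhoods}\label{sec:twists}

A \emph{half twist} is the $S^1$-invariant contact structure on an annulus times $S^1$ whose
dividing set consists of one boundary-parallel arc at each end of the annulus. There are two
half twists, differing by the signs of the regions. They are the two universally tight layers
with twisting $\pi$~\cite{Honda}. Each is a union of basic slices of a single sign, and each
contains convex tori of every slope. In particular, attaching a half twist to a solid torus
produces an overtwisted manifold.

The first lemma converts the condition $\delta_1\that\neq0$ into a statement about half twists.

\begin{lemma}\label{lem:detect}
Let $T$ be a transverse knot in the standard sphere with $\delta_1\that(T)\neq0$. Let $M$ be the
complement of a standard neighborhood of $T$ with boundary slope $-1/p$, where $p\geq1$. Then
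$\EH(M\cup H)\neq0$ for one of the half twists $H$.
\end{lemma}

\begin{proof}
The neighborhood contains a standard neighborhood of a Legendrian approximation of $T$ with
$\tb=-2$. The layer between the two is universally tight and has the sign of a negative
stabilization. Attach this layer to $M$, and then the basic slice of the same sign from slope
$-2$ to $\infty$. By (S4), the result has class $\that(T)$.

Now attach one more basic slice of the same sign, from $\infty$ to $-1$. The kernel of the
corresponding map $G_\infty\to G_{-1}$ is the image of the map $G_{-2}\to G_\infty$ of the
opposite sign. Applying (S4) to the knot with reversed orientation, we see that this image is
contained in the image of $H_*(\C(T)/U)$, on which $\delta_1$ vanishes. So $\that(T)$ is not in
the kernel.

Altogether we have attached to $M$ a universally tight layer which rotates from slope $-1/p$
through $\infty$ to $-1$, and the resulting class is nonzero. Since $-1\leq-1/p$, this layer
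begins with a half twist. The lemma follows from (S1).
\end{proof}

The second lemma transfers such a statement from a knot to its cable. What matters is that the
solid torus $N$ is almost arbitrary.

\begin{lemma}\label{lem:cable}
Let $Y=M\cup N$ be a closed contact manifold, split along a convex torus, where $N$ is a solid
torus with $\EH(N)\neq0$. Let $L$ be a Legendrian divide on this torus, and let $X$ be the
complement of a standard neighborhood of $L$. For each half twist $H$ on $\partial M$ there is a
half twist $H'$ on $\partial X$, depending only on $H$, such that
\[
\EH(X\cup H')\neq0\quad\Longleftrightarrow\quad\EH(M\cup H)\neq0 .
\]
\end{lemma}

\begin{proof}
A neighborhood of the torus is $S^1$-invariant over an annulus with two spanning dividing arcs,
and $L$ is the fiber over a point of one of these arcs. Hence
$X=M\cup(\Sigma\times S^1)\cup N$, where $\Sigma$ is a pair of pants with boundary circles
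$\partial_M$, $\partial_N$, $\partial_L$. The dividing set $\Gamma$ on $\Sigma$ consists of
three arcs, one joining each pair of boundary circles, and it cuts $\Sigma$ into two hexagons of
opposite signs.

Choose one hexagon. For $*\in\{M,N,L\}$, let $\Gamma_*$ be obtained from $\Gamma$ by a band
surgery across this hexagon, joining the two arcs which end on $\partial_*$. Passing from
$\Gamma$ to $\Gamma_*$ inserts a half twist along $\partial_*\times S^1$, whose sign is
determined by the hexagon. We choose the hexagon so that $\Gamma_M$ inserts $H$, and let $H'$ be
the half twist inserted by $\Gamma_L$. Write $X_*$ for the result of using $\Gamma_*$ in place
of $\Gamma$; thus $X_L=X\cup H'$.

The three sets $\Gamma_*$ agree outside a disk containing the three bands, and in this disk they
are the three configurations of (S3). By (S1),
\[
\EH(X_M)+\EH(X_N)+\EH(X_L)=0 .
\]
But $X_N$ contains the solid torus $N$ with a half twist attached, so it is overtwisted.
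Therefore $\EH(X\cup H')=\EH(X_M)$.

We now view $X_M$ as $(M\cup H)\cup(\Sigma\times S^1)\cup N$, with the original dividing set
$\Gamma$. Let $a\subset\Sigma$ be an arc with both ends on $\partial_L$ which separates
$\partial_M$ from $\partial_N$ and crosses $\Gamma$ once. A neighborhood of $a$ contains a
single dividing arc. So a neighborhood of the annulus $a\times S^1$ is a product sutured
manifold with its unique tight contact structure, having $a\times S^1$ as its middle level and
$\partial a\times S^1$ as its sutures.

Cutting a product along its middle level gives two products. By (S2), gluing the tight
structures on these along a $\partial$-parallel dividing set gives a tight structure, which by
uniqueness is the given one. Hence $a\times S^1$ can be perturbed to a convex annulus with
$\partial$-parallel dividing set. Cutting $X_M$ along it leaves $M\cup H$ and $N$, each with an
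invariant collar. By (S2), $\EH(X_M)$ is the image of $\EH(M\cup H)\otimes\EH(N)$ under an
injection.
\end{proof}

The third lemma supplies thick neighborhoods.

\begin{lemma}\label{lem:thick}
Let $T$ be a transverse unknot with $\slk=-1$ in a tight contact manifold, and let $B$ be a
transverse knot disjoint from $T$. Suppose that $T$ bounds a smoothly embedded disk which meets
$B$ transversally, and only in points of positive intersection. Then for every $p\geq1$, the
knot $T$ has a standard neighborhood with boundary slope $-1/p$ which is disjoint from $B$ and
contained in a Darboux ball.
\end{lemma}

\begin{proof}
Since the manifold is tight and $\slk(T)=-1$, we can cancel singularities until the
characteristic foliation of the disk $D$ is radial, with one positive elliptic
point~\cite{Eliashberg}. Each cancellation is a small perturbation supported near an arc of the
foliation, and generically these arcs miss the finite set $B\cap D$. So we can keep the
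hypothesis on $B\cap D$.

Regard $(\R^3,\ker(dz+r^2d\vartheta))$ as the standard sphere minus a point, so that the
$z$-axis and the unit circle in the plane $z=0$ form the standard Hopf link. The unit circle has
a standard neighborhood $N_0$ of slope $-1/p$ disjoint from the $z$-axis. Choose $R$ with
$N_0\subset\{r<R\}$. After adding a thin collar to $D$, we can identify its foliation with that
of $\{z=0,\ r\leq R\}$, taking $T$ to the unit circle. A neighborhood of $D$ is then
contactomorphic to a slab $\{|z|\leq2\epsilon,\ r\leq R\}$. For small $\epsilon$, the knot $B$
meets the slab in arcs which lie in $\{r<1\}$ and satisfy $\dot z>0$.

Choose $f\colon\R\to(-\epsilon,\epsilon)$ with $f(0)=0$, $f'(0)=1$, and $0<f'\leq1$. The map
\[
(z,r,\vartheta)\mapsto\bigl(f(z),\,r\sqrt{f'(z)},\,\vartheta\bigr)
\]
is a contact embedding which fixes the unit circle. It takes $N_0$ to a standard neighborhood
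$N$ of $T$ contained in $\{|z|<\epsilon,\ \eta<r<R\}$ for some $0<\eta<1$.

Finally, multiply the $r$ coordinate of the arcs of $B$ by a function $\rho(z)\in(0,1]$ which
equals $1$ near $|z|=2\epsilon$ and is less than $\eta$ for $|z|\leq\epsilon$. The inequalities
$\dot z>0$ and $\dot z+r^2\dot\vartheta>0$ imply $\dot z+\rho^2r^2\dot\vartheta>0$. So this
change is achieved by a transverse isotopy of $B$ in the complement of $T$, and it moves $B$ off
$N$. Extend it to a contact isotopy fixing $T$, and pull back $N$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The pretzel knots $P(-2n,-3,3)$}

Our sign convention is that of~\cite{NOT}: the $2n$ crossings in the first column are positive.

For $n=0,1,\dots,\infty$, let $Y_n$ be obtained from
\[
\bigl(T^2\times[-\arctan n,\ \pi/2],\ \ \ker(\cos\phi\,d\vartheta_1+\sin\phi\,d\vartheta_2)\bigr)
\]
by collapsing the characteristic circles on the two boundary tori. Let $A$ be the core at
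$\phi=\pi/2$. For finite $n$, the manifold $Y_n$ is the standard sphere, and $A$ is the binding
of its standard open book, with fibration $\vartheta_1-n\vartheta_2$. The manifold $Y_\infty$ is
the standard $S^1\times S^2$.

Let $C\subset Y_0$ be the core at $\phi=0$, and let $B\subset Y_\infty$ be the core at
$\phi=-\pi/2$, both oriented as positive transverse knots. The region $\{\phi>0\}=Y_0\setminus C$
is contained in every $Y_n$. Topologically $Y_n$ is $1/n$ surgery on $C$, and $Y_\infty$ is $0$
surgery on $C$. Near $B$ the contact form is approximately
$-d\vartheta_2+(\phi+\pi/2)\,d\vartheta_1$. Hence the oriented longitude
$\partial/\partial\vartheta_1$ of $C$ is a \emph{positive} meridian of $B$.

For $1\leq n<\infty$, the solid torus $W_n=\{\phi\leq-\arctan(n-1)\}\subset Y_\infty$, made
convex, has longitudinal dividing curves. It is thus a standard neighborhood of a Legendrian
knot $B_n$ smoothly isotopic to $B$. The contact framing of $B_n$ is $1-n$, measured against the
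longitude $-\partial/\partial\vartheta_2$. The manifold $Y_n$ is obtained by replacing $W_n$
with a tight solid torus whose meridian has slope $-n$; that is, $Y_n$ is Legendrian surgery on
$B_n$. The tori $W_n$ shrink to $B$ as $n\to\infty$.

In $Y_0$, let $\beta$ be a transverse closed $2$-braid about $A$ such that $\beta\cup C$ is the
closure of $\sigma_1^{-3}\sigma_2^{-2}$, with $C$ as the third strand. Moving $A$ through Hopf
fibers turns it into a fourth strand, and shows that $A\cup\beta\cup C$ is transversely isotopic
to the closure of $\sigma_1^{-3}\sigma_2^{-2}\cdot\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$.
By the relation $\sigma_2^{-2}\sigma_3\sigma_2=\sigma_3\sigma_2\sigma_3^{-2}$, this braid is
conjugate to $w_2$, where
\[
w_j=\sigma_1^{-3}\,\sigma_3^{2}\,\sigma_2\,\sigma_1^{j}\,\sigma_3^{-2}\,\sigma_2
\]
and $C$ is now the fourth strand. Changing $w_2$ to $w_3$ inserts a positive crossing in a
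Darboux ball disjoint from $C$. It turns $A\cup\beta$ into a transverse knot
$J\subset\{\phi>0\}$. Let $J_n$ denote $J$ viewed in $Y_n$.

Deleting $C$ from $w_3$ leaves $\sigma_1^{-3}\sigma_2\sigma_1^3\sigma_2$. Its closure is a band
sum of the two-component unlink given by the $2$-braid $\sigma_1^{-3}\sigma_1^3$. The band
contains the two crossings $\sigma_2$, and its edges are the two arcs of the third Seifert
circle. The curve $C$ clasps these two arcs with opposite signs, so it is a meridian of the
band. Surgery on $C$ twists the band, and therefore $J_n$ has type $P(-2n-2,-3,3)$ for finite
$n$. Both $J$ and $A\cup\beta$ have linking number zero with $C$, so they bound Seifert surfaces
in $\{\phi>0\}$. It follows that the Seifert framing of $J$ is the same in every $Y_n$, and that
$\slk(J)=-1$ and $\slk(A\cup\beta)=-2$ in every $Y_n$.

\begin{lemma}\label{lem:pretzel}
For every finite $n$, we have $\delta_1\that(J_n)\neq0$.
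\end{lemma}

\begin{proof}
By (T5), it suffices to show that $\delta_1\that(A\cup\beta)\neq0$ in $Y_n$.

We first check that $\beta$ is braided about $A$ in $Y_n$. In a disk transverse to $C$, place
the two points of $\beta$ on a ray from the center. Perform $\sigma_1^{-3}$ within a very thin
sector about the ray, and perform $\sigma_2^{-2}$ by moving the inner point once clockwise
around the center. Then $\dot\vartheta_1-n\dot\vartheta_2>0$ along $\beta$. This change of
representative is a transverse isotopy in the complement of $A\cup C$, provided that we stay
close to $C$. So $\beta$ is a closed braid about $A$ in $Y_n$, with $m=n+2$ strands. Its writhe
$w$ satisfies $w+m-1=\slk(A\cup\beta)=-2$, so $w=-n-3$.

The link Floer homology of $A\cup\beta$ has two Alexander gradings, associated to $A$ and to
$\beta$. The class $\that(A\cup\beta)$ lies in gradings $(m/2,(w+1)/2)$~\cite{OST}. It is
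nonzero, by the theorem of Tovstopyat-Nelip that $\that$ never vanishes on the union of a braid
with the binding~\cite{TN}. Let $G$ be the summand on which the first grading takes its maximal
value $m/2$. Since $A$ is a braid axis for a knot, $G$ has rank two~\cite{Martin}.

Up to units, the Alexander polynomial of $A\cup\beta$ is the characteristic polynomial of the
reduced Burau matrix of $\beta$~\cite{Morton}, whose extreme coefficients are $1$ and $\pm t^w$.
Taking Euler characteristics, we find that the generators of $G$ have second Alexander gradings
$c\pm\frac12$, where $c=\pm w/2$. Since $w\leq-3$, the value $(w+1)/2$ occurs only if $c=w/2$.
Thus $\that(A\cup\beta)$ is the upper of the two generators.

Now allow the differential to cross the basepoint of $\beta$ counted by $V$, but no basepoint of
$A$. This preserves the first grading. The resulting homology has rank two, and is supported in
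Maslov gradings $0$ and $-1$ and in first Alexander grading $\varepsilon m/2$, for a sign
$\varepsilon$ independent of the link~\cite{OSzLink}. To find the sign, consider the positive
Hopf link. There $G$ contains the nonzero class $\that$ in Maslov grading $1$, so $G$ does not
survive, and $\varepsilon=-1$. Hence in our case too $G$ does not survive, and its upper
generator maps to its lower one. The remaining terms of $\delta_1$ lower the first grading, so
they cannot cancel this term.
\end{proof}

\begin{lemma}\label{lem:disk}
In $Y_\infty$, the knot $J$ bounds an embedded disk which meets $B$ only in points of positive
intersection.
\end{lemma}

\begin{proof}
Orient the core $\kappa$ of the band so that it starts just before $\sigma_1^3$ and ends just
after it. It is then parallel to the edge of the band which $C$ clasps by $\sigma_3^{-2}$, so it
passes negatively through the disk bounded by $C$.

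Cancel $\sigma_1^3$ against $\sigma_1^{-3}$ by rotating the two strands through an angle $-3\pi$
at the end point of $\kappa$. The unlink becomes a pair of concentric circles in the plane of
the diagram, bounding nested hemispheres $D_1$ and $D_2$ above this plane. The band remains
disjoint from the interiors of these disks, except that its last portion spirals in toward the
two strands through an angle $-3\pi$. This rotation is opposite to that of the strands in a
positive crossing. So $\kappa$ crosses $D_1\cup D_2$ only negatively.

The union of $D_1$, $D_2$, and the band is a ribbon disk for $J$. At each ribbon singularity,
remove a small disk from $D_1\cup D_2$. Its oriented boundary links $\kappa$ negatively, so it
is parallel along the band to the oriented curve $C$. Replace the small disk by a tube following
the band to a longitude of $C$, capped off by a meridian disk of the surgery solid torus. Taking
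the tubes to be nested, we get an embedded disk in $Y_\infty$. It meets $B$ only in the caps,
and these intersections are positive because the longitude of $C$ is a positive meridian of $B$.
\end{proof}

\subsection{The knot Floer homology of the cables}

\begin{proposition}\label{prop:complex}
Let $K$ be the $(p,-1)$ cable of $P(-2n,-3,3)$. Modulo $UV$, the complex $\C(K)$ has a basis
containing elements $g,b_1,\dots,b_p$ with the following properties.
\begin{enumerate}
\item The element $g$ generates a direct summand with zero differential.
\item For $1\leq i\leq p$, the group $\HFKm(K)$ in Alexander grading $1-i$ has basis
$U^{i-1}g,\ b_i$, and $b_i$ is $U$-torsion.
\item The element $b_i$ survives to a nonzero class in $E_{p+1-i}$, and $\delta_{p+1-i}b_i\neq0$.
\item The element $b_p$ generates a direct summand $\F[U]/U^p$ of $\HFKm(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
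Adding full twists to the band in a band sum of two unknots does not change the bigraded group
$\HFKa$~\cite{HeddenWatson}. So $P(-2n,-3,3)$ has the same $\HFKa$ as the square knot
$P(0,-3,3)$. It is thin, with $\tau=0$ and Alexander polynomial $(t-1+t^{-1})^2$. The complex of
a thin knot is a sum of a staircase and unit squares~\cite{Petkova}. Here we get a single
generator and two squares, centered in Alexander gradings $\pm1$; the same holds for the mirror.
The multicurve thus consists of a horizontal line and two figure eights. The lower figure eight
encloses the pegs at heights $-\frac12$ and $-\frac32$, and the upper one encloses those at
$\frac12$ and $\frac32$.

The mirror of $K$ is the $(p,1)$ cable of the mirror of the pretzel knot. In the cabling
construction, number the copies $1,\dots,p$ from left to right. The pegs of the $i$th copy have
heights congruent to $\frac12-i$ modulo $p$. Its lower figure eight encloses the pegs at heights
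$\frac12-i$ and $\frac12-i-p$, and its upper figure eight encloses only pegs of positive height.
The horizontal lines join to form a horizontal line, which gives $g$ and proves (1).

Now slide the pegs onto one line. For $1\leq j\leq p$, the peg at height $\frac12-j$ comes from
the $j$th copy. The $i$th lower figure eight does not reach this peg if $j<i$, turns around it
if $j=i$, and passes to the left of it if $j>i$. Let $b_i$ be the highest generator on this
curve, at height $1-i$.

The left arc at $b_i$ runs down past the pegs with $j=i,\dots,p$. It ends there, because the
next peg comes from the first copy and this strand passes to its right. (When $i=1$, the strand
changes sides at the crossing of the figure eight.) So $b_i$ is the source of an arrow labeled
$V^{p+1-i}$, which proves (3). The right arc at $b_i$ also runs downward, so $b_i$ is the target
of a $U$ arrow. For $i=p$, all other copies lie to the left, so this arc passes $p$ pegs. This
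proves (4).

Finally, the torsion subgroup of $\HFKm(K)$ in Alexander grading $1-j$ has one basis element for
each right arc passing the peg at height $\frac12-j$. The only such arc is the one ending at
$b_j$. This proves (2).
\end{proof}

\subsection{Transverse cables}

By (T1) and Proposition~\ref{prop:complex}, a transverse representative of $K$ with $\slk=1-2i$
has only two possible values of $\theta$. We now show that both occur.

\begin{proposition}\label{prop:realize}
Fix $p\geq1$. For all sufficiently large $n$ and all $1\leq i\leq p$, the $(p,-1)$ cable of
$P(-2n-2,-3,3)$ has transverse representatives $T_{p,i}$ and $T'_{p,i}$ with $\slk=1-2i$ and
\[
\theta(T_{p,i})=U^{i-1}g+b_i,\qquad \theta(T'_{p,i})=U^{i-1}g .
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:thick} and~\ref{lem:disk}, the knot $J\subset Y_\infty$ has a standard
neighborhood $N$ of slope $-1/p$ which lies in a Darboux ball and is disjoint from $B$. Choose
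$n_0$ so that $N$ is disjoint from $W_{n_0}$, and let $Z$ be the complement of $N$ in
$Y_\infty$. The complement of $N$ in a standard sphere is a tight solid torus with longitudinal
dividing curves. Hence
\[
Z=\nu\,\#\,(S^1\times S^2),
\]
where $\nu$ is a standard neighborhood of a Legendrian unknot with $\tb=-p$.

We construct two contact structures on the exterior of the pretzel knot. For $n\geq n_0$, let
$M$ be the result of Legendrian surgery on $B_n\subset Z$. This is the complement of $N$ in
$Y_n$. By Lemmas~\ref{lem:detect} and~\ref{lem:pretzel}, there is a half twist $H$ with
\begin{equation}\label{eq:nonzero}
\EH(M\cup H)\neq0 .
\end{equation}
On the other hand, $Z\cup H$ contains an overtwisted disk, since $\nu\cup H$ does. We can
smoothly isotope $B_{n_0}$ off this disk and approximate it by a Legendrian knot, whose
complement is then overtwisted. Smoothly isotopic Legendrian knots become Legendrian isotopic
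after enough positive and negative stabilizations~\cite{FT,DG}. So there is a number $c$ such
that any knot obtained from $B_{n_0}$ by at least $c$ stabilizations of each sign has
overtwisted complement in $Z\cup H$. We choose $c$ to work for both half twists, so that it does
not depend on $n$.

For $n\geq n_0+2c$, let $B_n'\subset W_{n_0}$ be such a stabilization with the same contact
framing as $B_n$. Let $M'$ be the result of Legendrian surgery on $B_n'\subset Z$. Then $M'$ is
the same smooth manifold as $M$, with the same boundary, and
\begin{equation}\label{eq:zero}
\EH(M'\cup H)=0 .
\end{equation}

Next we change the solid torus. Let $L$ be a Legendrian divide on $\partial Z$, and let $H'$ be
the half twist on its complement associated to $H$ by Lemma~\ref{lem:cable}. This half twist is
a basic slice from the contact framing of $L$ to the meridian, followed by a basic slice from
the meridian back to the contact framing. Orient $L$ so that the first slice has the sign of a
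negative stabilization.

Let $\Lambda_i$ be the Legendrian unknot with $\tb=-p$ and rotation number $2i-1-p$. Identify a
standard neighborhood of $\Lambda_i$ with $\nu$, so that $L$ is parallel to $\Lambda_i$ as an
oriented knot, and let $N_i$ be its complement in the standard sphere. Then $N_i$ is a solid
torus with the same meridian as $N$, and $\EH(N_i)\neq0$. Moreover $Z\cup N_i$ is the standard
$S^1\times S^2$. In it, $L$ is Legendrian isotopic to $\Lambda_i$, so the positive pushoff of
$L$ has $\slk=1-2i$.

The manifolds $M\cup N_i$ and $M'\cup N_i$ are diffeomorphic to $S^3$. They are obtained from
$Z\cup N_i$ by Legendrian surgery, so they are Stein fillable, and hence standard. In each of
them $L$ is the $(p,-1)$ cable of $P(-2n-2,-3,3)$; the orientation does not matter, as this
pretzel knot is invertible. Let $T$ and $T'$ be the positive pushoffs of $L$ in the two spheres.
By adding spheres to a Seifert surface for $L$ in $Z\cup N_i$ and then tubing, we can make it
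disjoint from $W_{n_0}$. The Euler class of $Z\cup N_i$ is zero, so it follows that
$\slk(T)=\slk(T')=1-2i$.

Let $X$ and $X'$ be the complements of $L$ in the two spheres. By Lemma~\ref{lem:cable},
\eqref{eq:nonzero}, and~\eqref{eq:zero}, we have $\EH(X\cup H')\neq0$ and $\EH(X'\cup H')=0$. By
(S4), these are the images of $\that(T)$ and $\that(T')$ under one linear map, namely the one
associated to the second slice of $H'$. Hence $\that(T)\neq\that(T')$. By (T1) and
Proposition~\ref{prop:complex}, one of $\theta(T)$ and $\theta(T')$ is $U^{i-1}g+b_i$ and the
other is $U^{i-1}g$. We name the two knots accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T=T_{p,1}$ and $T'=T'_{p,1}$. Then $\that(T)=g+b_1$ and $\that(T')=g$. By
Proposition~\ref{prop:complex}, both survive to nonzero classes in $E_p$, and
$\delta_p(g+b_1)\neq0$ while $\delta_pg=0$.
\end{proof}

\subsection{Hyperbolic knots}

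Call two transverse knots $T$ and $T'$ in the standard sphere \emph{$\theta$-equivalent} if they
have the same self-linking number and there are homogeneous $\F[U,V]$-linear chain maps
$\C(T)\to\C(T')$ and $\C(T')\to\C(T)$, each taking $\theta$ to $\theta$. Such knots have the same
$n^+$, their classes $\that$ are nonzero on the same pages, and their classes $\theta$ are
divisible by the same powers of $U$. We will show that any finite collection of representatives
of a knot type can be made hyperbolic without changing these data. We need a form of the large
surgery theorem.

\begin{lemma}\label{lem:large}
Let $K$ and $Q$ be disjoint knots in $S^3$ with linking number zero. There is a constant $c$
such that, for all large $m$ and all but at most $c$ of the $\mathrm{Spin}^c$ structures
$\mathfrak t$ on $S^3_{-m}(Q)$, some $\mathrm{Spin}^c$ structure on the surgery cobordism induces
a homotopy equivalence
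\[
\C\bigl(K\subset S^3_{-m}(Q);\mathfrak t\bigr)\longrightarrow\C(K\subset S^3).
\]
\end{lemma}

\begin{proof}
After reversing orientations, this concerns large positive surgery. We run the argument
of~\cite[Section~4]{OSzKnot} on a Heegaard diagram with two basepoints for $K$, placed away from
the winding region. The surgery curve winds $m$ times along the meridian of $Q$. Apart from a
number of exceptions bounded independently of $m$, each generator for the surgered manifold is
obtained from a generator $\mathbf x$ for $S^3$ by moving its point on the meridian to one of
$m$ nearby points. It is joined to $\mathbf x$ by a small triangle which misses the basepoints.

For fixed $\mathbf x$, the $m$ choices lie in the $m$ different $\mathrm{Spin}^c$ structures.
The evaluations of $c_1$ on their small triangles form an arithmetic progression with difference
two, and the progressions for different $\mathbf x$ differ by bounded shifts. So for all but
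boundedly many $\mathfrak t$, there is exactly one generator in $\mathfrak t$ for each
$\mathbf x$, there are no others, and the small triangles all represent one $\mathrm{Spin}^c$
structure. For a thin winding region, the corresponding triangle map is this bijection plus
terms of lower order in the area filtration. It is therefore an isomorphism.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
Given finitely many transverse representatives of a knot type $K$, there are infinitely many
hyperbolic knot types, each of which has a transverse representative $\theta$-equivalent to each
of the given ones.
\end{proposition}

\begin{proof}
Place $K$ in the first summand of $Y=S^3\#(S^1\times S^2)$, and let $Q_0=S^1\times\{pt\}$ in the
second. By Kawauchi's theorem on almost identical imitations~\cite{Kawauchi}, applied to the link
$K\cup Q_0$, there is a two-component link in $Y$ with hyperbolic exterior such that each
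component by itself is equivalent, under an orientation-preserving diffeomorphism of $Y$, to the
corresponding component of $K\cup Q_0$. We may write this link as $K\cup Q$, with $Q$ disjoint
from $Q_0$. Sliding a foot of the $1$-handle around a meridian of $K$ is a diffeomorphism of
$(Y,K)$ which adds a meridian to the homology class of $Q$. So we may assume that $Q$ is
homologous to $Q_0$ in $Y\setminus K$. Then $K$ has a Seifert surface disjoint from $Q\cup Q_0$.

Surgery on $Q_0$ gives back $(S^3,K)$, and we use the Seifert framing of $Q$ in this sphere.
Every integer surgery on $Q\subset Y$ also gives $S^3$. Let $K_m$ be the image of $K$ after $-m$
surgery on $Q$. By Thurston's hyperbolic Dehn surgery theorem, $K_m$ is hyperbolic for all large
$m$, and infinitely many knot types arise. It therefore suffices to show, for one representative
$T$ of $K$, that $K_m$ has a $\theta$-equivalent representative for all large $m$.

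Give $Y$ its standard contact structure, with $K$ realized as $T$ and with $Q_0$ a standard
Legendrian core. Realize $Q$ as a Legendrian knot disjoint from $T\cup Q_0$, and stabilize it
until its contact framing is $1-m$. Legendrian surgery on $Q$ turns $T$ into a representative
$T'$ of $K_m$ in the standard sphere. The Seifert surface above shows that $\slk(T')=\slk(T)$.
Legendrian surgery on both $Q$ and $Q_0$ gives a transverse knot $T''\subset S^3_{-m}(Q)$.

As we vary the signs of the stabilizations, the contact structure on $S^3_{-m}(Q)$ runs through
a set of $\mathrm{Spin}^c$ structures whose size tends to infinity with $m$. For large $m$ we
can thus choose the signs so that Lemma~\ref{lem:large} applies to the summand of $\C(T'')$
containing $\theta(T'')$. Let $F$ be the resulting homotopy equivalence from this summand to
$\C(T)$. By (T4), some map takes $\theta(T'')$ to $\theta(T)\neq0$. So $\theta(T'')$ is nonzero,
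and $F\theta(T'')\neq0$. By (T4) again, $F\theta(T'')=\theta(T)$.

Since $T''$ is also obtained from $T'$ by Legendrian surgery on $Q_0$, there is a map
$\C(T'')\to\C(T')$ preserving $\theta$. Composing it with a homotopy inverse of $F$ gives the
required map $\C(T)\to\C(T')$.

For the other direction, (T4) gives a map $\C(T')\to\C(T\subset Y)$ preserving $\theta$. By (T3),
the target is $\C(T)\otimes\widehat{\textit{HF}}(S^1\times S^2)$, and its invariant is the
tensor product of $\theta(T)$ with the nonzero contact class of $S^1\times S^2$. Projecting to
the corresponding copy of $\C(T)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hyperbolic} and~\ref{thm:minus}]
For $1\leq p\leq2\ell+1$, choose a $(p,-1)$ cable $K^p$ as in Proposition~\ref{prop:realize},
and let $K=K^1\#\cdots\#K^{2\ell+1}$. Let $R_{p,i}$ be the transverse representative of $K$ which
is the connected sum of $T_{p,i}$ with the knots $T'_{q,1}$ for all $q\neq p$. It has
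$\slk=1-2i$.

Each $\theta(T'_{q,1})$ is the generator $g$ of a trivial direct summand. So by (T3), modulo
$UV$ the complex $\C(K)$ has a direct summand isomorphic to $\C(K^p)$, and in this summand
\[
\theta(R_{p,i})=U^{i-1}g+b_i .
\]
For $1\leq k\leq\ell$, put $T_k=R_{k,1}$. By Proposition~\ref{prop:complex}, $\that(T_k)\neq0$
and $n^+(T_k)=k$. Let $T_\infty$ be the connected sum of all the $T'_{q,1}$. Its invariant
generates a trivial summand, so it survives to a nonzero class in $E_\infty$.

For $0\leq h\leq\ell$, put $p=2\ell+1-h$, and let $S_h$ be obtained from $R_{p,p}$ by $h$
transverse stabilizations. Then $\slk(S_h)=-4\ell-1$ and
\[
\theta(S_h)=U^{2\ell}g+U^hb_p .
\]
Here $b_p$ generates a summand $\F[U]/U^p$, and $h<p$. So $\theta(S_h)$ is divisible by $U^h$
but not by $U^{h+1}$. Now apply Proposition~\ref{prop:hyperbolic} to all of these
representatives of $K$.
\end{proof}

\section{Further questions}\label{sec:questions}

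The examples above settle a question from~\cite{JPSWW}: can $n^+$ obstruct a decomposable
Lagrangian cobordism of positive genus when the classes $\widehat\lambda_\pm$ of~\cite{OST} do
not? Recall that $\widehat\lambda_\pm$ are the invariants $\that$ of the two transverse pushoffs
of a Legendrian knot, and that they obstruct a cobordism from $\Lambda_-$ to $\Lambda_+$ when one
of them vanishes for $\Lambda_+$ but not for $\Lambda_-$.

\begin{proposition}
For every $k\geq1$ there are smoothly isotopic Legendrian knots $\Lambda_-$ and $\Lambda_+$,
with equal rotation numbers and $\tb(\Lambda_+)-\tb(\Lambda_-)=2k$, such that both have
$\widehat\lambda_+\neq0$ and $\widehat\lambda_-=0$, but $n^+(\Lambda_-)=1$ and
$n^+(\Lambda_+)=k+1$. There is no decomposable Lagrangian cobordism from $\Lambda_-$ to
$\Lambda_+$.
\end{proposition}

\begin{proof}
Put $p=k+1$, and let $\Lambda_-$ and $\Lambda_+$ be Legendrian approximations of $T_{p,p}$ and
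$T_{p,1}$. Stabilize each negatively at least once, so that the rotation numbers agree. Negative
stabilization preserves $\widehat\lambda_+$ and $n^+$, and makes $\widehat\lambda_-$
vanish~\cite{OST}. The claims follow from Propositions~\ref{prop:complex}
and~\ref{prop:realize}, together with (T5).
\end{proof}

We end with the case that our results leave open. A nonzero class in $E_1$ either supports a
differential, or survives to a nonzero class in $E_\infty$, or becomes a boundary on some page.
Theorem~\ref{thm:hyperbolic} shows that $\that$ exhibits the first behavior on every page, and
that it exhibits the second.

\begin{question}
Is there a transverse knot $T$ in the standard sphere for which $\that(T)$ is nonzero in $E_1$,
but survives to a class in the image of some $\delta_k$?
\end{question}

\noindent
The method of Proposition~\ref{prop:realize} detects a class by attaching a half twist to the
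knot complement. This is suited to classes which support a differential, so it seems that a
positive answer would require a different nonvanishing argument. For related examples in other
contact manifolds, see~\cite{EVZ}.

\begin{thebibliography}{99}

\bibitem{Baldwin}
J.~A. Baldwin.
\newblock Comultiplication in link Floer homology and transversely nonsimple links.
\newblock {\em Algebr. Geom. Topol.}, 10, 2010.

\bibitem{BVV}
J.~A. Baldwin, D.~S. Vela-Vick, and V.~V\'ertesi.
\newblock On the equivalence of Legendrian and transverse invariants in knot Floer homology.
\newblock {\em Geom. Topol.}, 17, 2013.

\bibitem{Chakraborty}
A.~Chakraborty.
\newblock Transverse and Legendrian invariants of cables in combinatorial link Floer homology.
\newblock arXiv:1903.12256.

\bibitem{CET}
J.~Conway, J.~B. Etnyre, and B.~Tosun.
\newblock Symplectic fillings, contact surgeries, and Lagrangian disks.
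\newblock {\em Int. Math. Res. Not.}, 2021.

\bibitem{DG}
F.~Ding and H.~Geiges.
\newblock Handle moves in contact surgery diagrams.
\newblock {\em J. Topol.}, 2, 2009.

\bibitem{Eliashberg}
Y.~Eliashberg.
\newblock Legendrian and transversal knots in tight contact 3-manifolds.
\newblock In {\em Topological methods in modern mathematics}. Publish or Perish, 1993.

\bibitem{EH}
J.~B. Etnyre and K.~Honda.
\newblock Cabling and transverse simplicity.
\newblock {\em Ann. of Math. (2)}, 162, 2005.

\bibitem{ELT}
J.~B. Etnyre, D.~J. LaFountain, and B.~Tosun.
\newblock Legendrian and transverse cables of positive torus knots.
\newblock {\em Geom. Topol.}, 16, 2012.

\bibitem{EVZ}
J.~B. Etnyre, D.~S. Vela-Vick, and R.~Zarev.
\newblock Sutured Floer homology and invariants of Legendrian and transverse knots.
\newblock {\em Geom. Topol.}, 21, 2017.

\bibitem{FT}
D.~Fuchs and S.~Tabachnikov.
\newblock Invariants of Legendrian and transverse knots in the standard contact space.
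\newblock {\em Topology}, 36, 1997.

\bibitem{GJ}
M.~Golla and A.~Juh\'asz.
\newblock Functoriality of the EH class and the LOSS invariant under Lagrangian concordances.
\newblock {\em Algebr. Geom. Topol.}, 19, 2019.

\bibitem{HRW}
J.~Hanselman, J.~Rasmussen, and L.~Watson.
\newblock Heegaard Floer homology for manifolds with torus boundary: properties and examples.
\newblock {\em Proc. Lond. Math. Soc.}, 125, 2022.

\bibitem{HW}
J.~Hanselman and L.~Watson.
\newblock Cabling in terms of immersed curves.
\newblock {\em Geom. Topol.}, 27, 2023.

\bibitem{HeddenWatson}
M.~Hedden and L.~Watson.
\newblock On the geography and botany of knot Floer homology.
\newblock {\em Selecta Math. (N.S.)}, 24, 2018.

\bibitem{HKP}
J.~Hom, S.~Kang, and J.~Park.
\newblock Ribbon knots, cabling, and handle decompositions.
\newblock {\em Math. Res. Lett.}, 28, 2021.

\bibitem{Honda}
K.~Honda.
\newblock On the classification of tight contact structures. I.
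\newblock {\em Geom. Topol.}, 4, 2000.

\bibitem{HKM}
K.~Honda, W.~H. Kazez, and G.~Mati\'c.
\newblock The contact invariant in sutured Floer homology.
\newblock {\em Invent. Math.}, 176, 2009.

\bibitem{HKMtqft}
K.~Honda, W.~H. Kazez, and G.~Mati\'c.
\newblock Contact structures, sutured Floer homology and TQFT.
\newblock arXiv:0807.2431.

\bibitem{JPSWW}
M.~Jubeir, I.~Petkova, N.~Schwartz, Z.~Winkeler, and C.-M.~M. Wong.
\newblock Spectral GRID invariants and Lagrangian cobordisms.
\newblock arXiv:2303.16130.

\bibitem{JMZ}
A.~Juh\'asz, M.~Miller, and I.~Zemke.
\newblock Knot cobordisms, bridge index, and torsion in Floer homology.
\newblock {\em J. Topol.}, 13, 2020.

\bibitem{Kawauchi}
A.~Kawauchi.
\newblock Almost identical imitations of $(3,1)$-dimensional manifold pairs.
\newblock {\em Osaka J. Math.}, 26:743--758, 1989.

\bibitem{KN}
T.~Khandhawit and L.~Ng.
\newblock A family of transversely nonsimple knots.
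\newblock {\em Algebr. Geom. Topol.}, 10, 2010.

\bibitem{LOSS}
P.~Lisca, P.~Ozsv\'ath, A.~I. Stipsicz, and Z.~Szab\'o.
\newblock Heegaard Floer invariants of Legendrian knots in contact three-manifolds.
\newblock {\em J. Eur. Math. Soc.}, 11, 2009.

\bibitem{Martin}
G.~Martin.
\newblock Khovanov homology detects $T(2,6)$.
\newblock {\em Math. Res. Lett.}, 29, 2022.

\bibitem{McCullough}
A.~McCullough.
\newblock Legendrian large cables and new phenomenon for nonuniformly thick knots.
\newblock {\em Algebr. Geom. Topol.}, 23, 2023.

\bibitem{Morton}
H.~R. Morton.
\newblock The multivariable Alexander polynomial for a closed braid.
\newblock In {\em Low-dimensional topology}, volume 233 of {\em Contemp. Math.}, 1999.

\bibitem{NOT}
L.~Ng, P.~Ozsv\'ath, and D.~Thurston.
\newblock Transverse knots distinguished by knot Floer homology.
\newblock {\em J. Symplectic Geom.}, 6, 2008.
\newblock math.GT/0703446.

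\bibitem{OSt}
P.~Ozsv\'ath and A.~I. Stipsicz.
\newblock Contact surgeries and the transverse invariant in knot Floer homology.
\newblock {\em J. Inst. Math. Jussieu}, 9, 2010.

\bibitem{OSzKnot}
P.~Ozsv\'ath and Z.~Szab\'o.
\newblock Holomorphic disks and knot invariants.
\newblock {\em Adv. Math.}, 186, 2004.

\bibitem{OSzLink}
P.~Ozsv\'ath and Z.~Szab\'o.
\newblock Holomorphic disks, link invariants and the multi-variable Alexander polynomial.
\newblock {\em Algebr. Geom. Topol.}, 8, 2008.

\bibitem{OST}
P.~Ozsv\'ath, Z.~Szab\'o, and D.~Thurston.
\newblock Legendrian knots, transverse knots and combinatorial Floer homology.
\newblock {\em Geom. Topol.}, 12, 2008.

\bibitem{Petkova}
I.~Petkova.
\newblock Cables of thin knots and bordered Heegaard Floer homology.
\newblock {\em Quantum Topol.}, 4, 2013.

\bibitem{SV}
A.~I. Stipsicz and V.~V\'ertesi.
\newblock On invariants for Legendrian knots.
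\newblock {\em Pacific J. Math.}, 239, 2009.

\bibitem{TN}
L.~Tovstopyat-Nelip.
\newblock The transverse invariant and braid dynamics.
\newblock arXiv:1805.08163.

\bibitem{Vertesi}
V.~V\'ertesi.
\newblock Transversely nonsimple knots.
\newblock {\em Algebr. Geom. Topol.}, 8, 2008.

\bibitem{Yasui}
K.~Yasui.
\newblock Maximal Thurston--Bennequin number and reducible Legendrian surgery.
\newblock {\em Compos. Math.}, 152, 2016.

\end{thebibliography}

\end{document}
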